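\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{remark}
\newtheorem{problem}{Problem}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\cl}{\mathrm{cl}}

\title{Finding common ancestors in infinite time series graphs\\ using the pigeonhole principle}
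\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The causal graph of a stationary time series has infinitely many vertices. To project it to a finite time window, one must know which pairs of vertices have a common ancestor. Gerhardus, Wahl, Faltenbacher, Ninad and Runge reduced this question to finitely many linear Diophantine equations and derived an explicit window to which the search can be confined. Their proof classifies walks by means of cycle resolutions, a graph of cycles and two set monoids, and then applies bounds on Frobenius numbers. We give a short proof of their three theorems. It rests on one observation: a walk of large weight contains many cycles of equal weight, and any of them can be deleted. The only tools are the pigeonhole principle and B\'ezout's identity. The proof also yields a smaller window, and equations with at most one unknown on each side.
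\end{abstract}

\tableofcontents

\section{Introduction}

Graphical models turn many causal questions into questions about paths \citep{pearl2009}. For a time series, the natural graph has one vertex for each component at each time step, and its edges repeat in time if the causal structure is stationary. This graph is infinite, while the usual algorithms expect a finite input. One therefore projects it to a finite time window and records the influence of the discarded past by bidirected edges.

The obstacle is that two vertices may have a common ancestor only in the distant past. \citet{gerhardus2023} overcame this obstacle with three theorems. The first expresses common ancestorship by finitely many linear Diophantine equations. The second decides whether such an equation has a non-negative solution. The third bounds how far back one needs to look.

In this paper, we prove all three by a much shorter route. Most of the original proof serves to track which cycles of a walk are attached to which, because removing a cycle can disconnect others. We only remove cycles that occur as consecutive stretches of the walk, so this issue never arises. A walk of large weight has many such cycles with the same weight. If one walk has many cycles of weight $a$ and another has many of weight $b$, then deleting $b$ cycles from the first and $a$ cycles from the second shortens both by $ab$. This moves a common ancestor closer to the present.

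\paragraph*{Related works}
Finite projections of time series graphs appear in \citet{gerhardus2021} and \citet{thams2022}. The closest work is \citet{gerhardus2023}, whose problems and theorem statements we take over. We know of no other proof of their explicit bound. Later works treat different questions: \citet{jahn2025} give a window of exponential length that suffices for causal identification, and \citet{aghamov2025} study temporal properties of $d$-separation in dynamic Bayesian networks.

The devices that we use are familiar in automata theory, and we do not claim them as new. Balancing cycles of two different weights is a standard step in bounding paths of one-counter systems, see \citet{deleage1986} and \citet{chistikov2019}. Shortening a walk modulo the length of one of its cycles underlies the normal form of \citet{chrobak1986} for unary automata, see also \citet{to2009}, \citet{gawrychowski2011} and \citet{sawa2013}. Equation~\eqref{eq:cones} below is a weighted version of that normal form. Decidability alone could be deduced from these results by subdividing edges, but this would leave the combinatorial work to them and would give bounds in terms of the size of the subdivided graph. We use none of them. Our contribution is to obtain both the equations and the explicit bound from one elementary lemma.

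\paragraph*{Structure and main results of this work}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:problems} states the problems. Section~\ref{sec:main} contains the entire proof. From Lemma~\ref{lem:shorten}, we derive the reduction to Diophantine equations (\textbf{Theorem~\ref{thm:equations}}) and, independently, the cutoff (\textbf{Theorem~\ref{thm:cutoff}}). The solvability criterion (\textbf{Theorem~\ref{thm:solve}}) follows from B\'ezout's identity. These theorems are numbered as in \citet{gerhardus2023}, and Section~\ref{sec:conclusions} concludes. The three theorems do not depend on the appendices. Section~\ref{sec:original} corrects the particular list of equations in \citet{gerhardus2023}, which can be incomplete if an edge has several lags. Section~\ref{sec:proofs} proves the supplementary statements.

\section{Preliminaries}\label{sec:prelim}

\subsection{Time series graphs}

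A \emph{ts-ADMG} is a graph with directed and bidirected edges on the vertex set $\bI\times\mathbb Z$, where $\bI$ is finite and the second coordinate is time. It has no self edges and no directed cycles, its edge set is invariant under time shifts, and no directed edge points back in time. The \emph{lag} of an edge is the time difference of its endpoints, and we assume that the lags are bounded. A \emph{ts-DAG} is a ts-ADMG without bidirected edges. The \emph{segment} on $[s,t]$ is the subgraph induced by $\bI\times[s,t]$. Every vertex counts as its own ancestor.

\subsection{Weighted walks}

A \emph{multi-weighted directed graph} is a finite directed graph, possibly with self edges, in which each edge carries a finite non-empty set of non-negative integer weights. We split each edge into parallel edges, one per weight, and call the resulting multigraph $\cG$. Walks in $\cG$ are always directed and may be trivial. The \emph{weight} of a walk is the sum of the weights of its edges. A \emph{path} is a walk without repeated vertices. A \emph{cycle} is a non-trivial closed walk in which only the first and last vertex coincide; \citet{gerhardus2023} call this an irreducible cycle. Throughout, $\cG$ is \emph{weakly acyclic}, which means that every cycle has positive weight. We write
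\[
\W(k,i)=\{\text{weights of walks from $k$ to $i$ in $\cG$}\}.
\]

The \emph{summary graph} of a ts-DAG $\cD$ has vertex set $\bI$ and an edge $i\to j$ of weight $d$ whenever $(i,t-d)\to(j,t)$ is in $\cD$. It is weakly acyclic, and every weakly acyclic $\cG$ arises in this way. Forgetting time indices turns a directed walk in $\cD$ into a walk in $\cG$. Conversely, a walk in $\cG$ lifts to $\cD$ once the time of its last vertex is chosen. Hence, for every time $s$,
\begin{equation}\label{eq:lift}
w\in\W(k,i)\quad\Longleftrightarrow\quad (k,s-w)\text{ is an ancestor of }(i,s).
\end{equation}
In particular, the elements of $\W(k,i)$ up to any given bound can be found by a search in a finite segment of $\cD$.

Let $K$ be the largest weight of a cycle, with $K=0$ if there is none, and let $L$ be the largest weight of a path. The original cutoff also involves the sum $M$, over all cycles of the unsplit graph up to rotation, of the largest weight that the cycle can carry. We only use that $M\geq K$. Finally, put
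\[
B=\max\{L,\;K^2(K+L)\}.
\]
The maximum equals its second entry unless $K=0$.

\section{Finite marginal time series graphs}\label{sec:problems}

Let $\cA$ be a ts-ADMG and let $\bO=\bI_{\bO}\times[t-p,t]$ with $\bI_{\bO}\subseteq\bI$ be the set of observed vertices. A \emph{confounding path} in $\cA$ is a path, not necessarily directed, that has arrowheads at both endpoints and on which no two arrowheads meet. The \emph{latent projection} of $\cA$ to $\bO$ \citep[see][]{richardson2023} has an edge $x\to y$ if $\cA$ has a directed path from $x$ to $y$ with no middle vertex in $\bO$. It has an edge $x\leftrightarrow y$ if $\cA$ has a confounding path between $x$ and $y$ with no middle vertex in $\bO$.

\begin{problem}\label{prob:projection}
Compute the latent projection of $\cA$ to $\bO$.
\end{problem}

\noindent The difficulty of Problem~\ref{prob:projection} lies in the following question.

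\begin{problem}\label{prob:ancestor}
Given a ts-DAG and $\tau\geq0$, decide whether $(i,t-\tau)$ and $(j,t)$ have a common ancestor.
\end{problem}

\noindent By~\eqref{eq:lift}, they have one if and only if some $k\in\bI$ satisfies
\begin{equation}\label{eq:intersect}
\bigl(\tau+\W(k,i)\bigr)\cap\W(k,j)\neq\emptyset .
\end{equation}

\section{Common-ancestor search by deleting cycles}\label{sec:main}

\subsection{Shortening a walk}

\begin{lemma}\label{lem:shorten}
If $w\in\W(k,i)$ and $w>B$, then there is $a\in\{1,\dots,K\}$ such that $w-na\in\W(k,i)$ for all $n=1,\dots,K$.
\end{lemma}

\begin{proof}
Take a walk from $k$ to $i$ of weight $w$. Since $w>L$, it is not a path, and so $K\geq1$. Follow the walk until it first revisits a vertex. The part traversed is a path followed by a cycle. Starting afresh on the remainder, and so on, we write the walk as
\[
P_0\,C_1\,P_1\,C_2\cdots C_r\,P_r
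\]
with (possibly trivial) paths $P_m$ and cycles $C_m$. Thus
\begin{equation}\label{eq:count}
w\leq(r+1)(K+L),
\end{equation}
and $w>K^2(K+L)$ forces $r\geq K^2$. The cycles have weights in $\{1,\dots,K\}$, so at least $K$ of them have the same weight $a$. Deleting $n$ of these leaves a walk from $k$ to $i$ of weight $w-na$.
\end{proof}

\subsection{Reduction to linear Diophantine equations}

For integers $a_0\geq0$ and $a_1,\dots,a_\mu\geq1$, where $\mu=0$ is allowed, define the cone
\[
\con(a_0;a_1,\dots,a_\mu)=\{a_0+n_1a_1+\dots+n_\mu a_\mu \mid n_1,\dots,n_\mu\in\mathbb N_0\}.
\]
Let $D_\tau(k,i)$ consist of the following tuples:
\begin{itemize}
\item $(\tau+x)$, for each $x\in\W(k,i)$ with $x\leq L$;
\item $(\tau+x+y;\,a)$, for each vertex $u$ and all $x\in\W(k,u)$, $y\in\W(u,i)$ and $a\in\W(u,u)$ with $x,y\leq B$ and $1\leq a\leq K$.
\end{itemize}
This set is finite, and it is computable by the observation after~\eqref{eq:lift}.

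\begin{theorem}\label{thm:equations}
Let $\cG$ be weakly acyclic, let $i,j,k$ be vertices, not necessarily distinct, and let $\tau\geq0$. Then
\begin{equation}\label{eq:cones}
\tau+\W(k,i)=\bigcup_{\mathbf a\in D_\tau(k,i)}\con(\mathbf a).
\end{equation}
Consequently, \eqref{eq:intersect} holds if and only if there are $(a_0;\dots,a_\mu)\in D_\tau(k,i)$ and $(a'_0;\dots,a'_\nu)\in D_0(k,j)$ for which
\begin{equation}\label{eq:dioph}
a_0+\sum_{\alpha=1}^{\mu}n_\alpha a_\alpha=a'_0+\sum_{\beta=1}^{\nu}n'_\beta a'_\beta
\end{equation}
has a solution in non-negative integers. This condition can be decided in finite time.
\end{theorem}

\begin{proof}
It suffices to prove~\eqref{eq:cones} for $\tau=0$. Each cone lies in $\W(k,i)$. This is clear for the first kind of tuple. For the second kind, walk from $k$ to $u$, repeat a closed walk of weight $a$ any number of times, and walk on to $i$.

Conversely, take a walk from $k$ to $i$ of weight $w$. If it is a path, then $w\leq L$ and $(w)\in D_0(k,i)$. Otherwise it contains a cycle, say at the vertex $u$ and of weight $a\in\{1,\dots,K\}$. Cutting the walk at $u$ gives $w=x+y$ with $x\in\W(k,u)$ and $y\in\W(u,i)$. While $x>B$, Lemma~\ref{lem:shorten} with $n=a$ lets us subtract a positive multiple of $a$ from $x$ and stay in $\W(k,u)$. The same holds for $y$. We end with $x',y'\leq B$ such that $w\in\con(x'+y';a)$, which proves~\eqref{eq:cones}.

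Two cones meet exactly when their equation~\eqref{eq:dioph} has a non-negative solution. There are finitely many pairs of cones, and Theorem~\ref{thm:solve} decides each of them.
\end{proof}

\begin{remark}
Lemma 4.8 of \citet{gerhardus2023} asserts the existence of a finite union of cones that is indexed by the paths $\pi$ from $k$ to $i$ and by further finite sets $\cM_\pi$. To put~\eqref{eq:cones} in that form, let each $\cM_\pi$ have one element and attach $D_\tau(k,i)$ to it. If there is no path, both sides are empty. Our cones have the additional property $\mu\leq1$. Section~\ref{sec:original} treats the particular cones of \citet{gerhardus2023}.
\end{remark}

\subsection{Deciding the equations}

We only need the case $\mu,\nu\leq1$, but the general case is no harder. The following statement merges the five cases of the original into three.

\begin{theorem}\label{thm:solve}
Consider equation~\eqref{eq:dioph} with arbitrary $\mu,\nu\geq0$, and put $c=a_0-a'_0$.
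\begin{enumerate}
\item If $\mu=\nu=0$, there is a non-negative solution if and only if $c=0$.
\item Let $\mu=0<\nu$. For $c\leq0$, there is a non-negative solution if and only if $c=0$. For $c>0$, there is none unless $\gcd(a'_1,\dots,a'_\nu)$ divides $c$, and every non-negative solution lies in the finite set given by $n'_\beta\leq\lfloor c/a'_\beta\rfloor$ for all $\beta$. The case $\nu=0<\mu$ is symmetric, with $-c$ in place of $c$.
\item If $\mu,\nu\geq1$, there is a non-negative solution if and only if $\gcd(a_1,\dots,a_\mu,a'_1,\dots,a'_\nu)$ divides $c$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first two cases the equation reads $c=\sum_\beta n'_\beta a'_\beta$ with non-negative terms, and the claims are immediate. In the third case, divisibility is clearly necessary. If it holds, B\'ezout's identity gives an integer solution. Adding $\sum_\beta a'_\beta$ to every $n_\alpha$ and $\sum_\alpha a_\alpha$ to every $n'_\beta$ increases both sides by the same amount. Repeat this until all unknowns are non-negative.
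\end{proof}

\subsection{The cutoff}

\begin{theorem}\label{thm:cutoff}
Let $\cD$ be a ts-DAG and let $0\leq\tau\leq p$. Then $(i,t-\tau)$ and $(j,t)$ have a common ancestor in $\cD$ if and only if they have one in the segment on $[t-\tau-B,\,t]$. In particular, the same is true for the segment on $[t-p',t]$, where
\[
p'=(K^2+1)(p+L+M)+K\bigl[(K-1)^2+1\bigr]
\]
is the cutoff of \citet{gerhardus2023}.
\end{theorem}

\begin{proof}
Only the forward direction needs proof. Choose a common ancestor $(k,t-\tau-w)$ with $w$ minimal, so that $w\in\W(k,i)$ and $w+\tau\in\W(k,j)$. Suppose that $w>B$. Let Lemma~\ref{lem:shorten} give the number $a$ for $w$ and the number $b$ for $w+\tau$. Taking $n=b$ and $n=a$, respectively, we get
\[
w-ab\in\W(k,i)\qquad\text{and}\qquad w+\tau-ab\in\W(k,j).
\]
Then $(k,t-\tau-w+ab)$ is a common ancestor, which contradicts minimality. Hence $w\leq B$. Since no edge points back in time, the directed paths from this ancestor to the two vertices stay in the segment. Finally, $M\geq K$ gives $\tau+B\leq p+(K^2+1)(K+L)\leq p'$.
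\end{proof}

Theorems~\ref{thm:equations} and~\ref{thm:cutoff} each solve Problem~\ref{prob:ancestor}. To solve Problem~\ref{prob:projection}, we use the \emph{canonical ts-DAG} of $\cA$, as in \citet{gerhardus2023}. It replaces each bidirected edge by a new unobserved parent of both endpoints, placed at the time of the earlier endpoint. The time shifts of one such parent form a new component.

\begin{corollary}\label{cor:projection}
Let $K$ and $L$ belong to the canonical ts-DAG of $\cA$, and put $q=p+(K^2+1)(K+L)$. Then $\cA$ and its finite segment on $[t-q,t]$ have the same latent projection to $\bO$.
\end{corollary}

\begin{remark}
The proofs use $K$ and $L$ only as upper bounds. If $\ell$ is the largest lag of the ts-DAG, both may be replaced by $|\bI|\,\ell$. One can therefore solve Problem~\ref{prob:ancestor} in time polynomial in $|\bI|$, $\ell$ and $\tau$, without listing any cycles.
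\end{remark}

We chose $B$ to keep the proof short. A second use of the pigeonhole principle saves a factor of $K$.

\begin{proposition}\label{prop:sharper}
If $K\geq1$, then Theorem~\ref{thm:cutoff} holds with $K(K+L)$ in place of $B$.
\end{proposition}

\begin{example}
The running example of \citet{gerhardus2023} has $K=3$, $L=6$ and $M=5$. Their cutoff is $10p+125$. Theorem~\ref{thm:cutoff} gives $p+81$, and Proposition~\ref{prop:sharper} gives $p+27$.
\end{example}

\begin{example}
A quadratic term in $K$ is necessary, by the usual example of two coprime cycles \citep[cf.][]{chistikov2019}. For $K\geq2$, take the edges $Z_t\to X_t$, $Z_t\to Y_t$, $X_{t-K+1}\to X_t$ and $Y_{t-K}\to Y_t$, so that $L=0$. The common ancestors of $X_{t-K+1}$ and $Y_t$ are the vertices $Z_{t-d}$ with $d$ a positive multiple of $K(K-1)$. The latest one lies $(K-1)^2$ steps before $X_{t-K+1}$.
\end{example}

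\section{Conclusions}\label{sec:conclusions}

\paragraph*{Summary}
We proved the three theorems of \citet{gerhardus2023} from Lemma~\ref{lem:shorten} and B\'ezout's identity. Applying the lemma to the two parts of one walk gives the Diophantine equations. Applying it to two walks with a common origin gives the cutoff.

\paragraph*{Significance}
The proof needs no classification of walks and no Frobenius numbers. It removes $M$ from the cutoff, which is a sum over possibly exponentially many cycles, and it lowers the coefficient of $p$ from $K^2+1$ to $1$.

\paragraph*{Limitations}
Like the original, the argument requires edges that repeat in time. Our windows are polynomial in the lags themselves, not in the number of their digits. We do not claim that the dependence on $L$ is optimal.

\appendix

\section{The original cones}\label{sec:original}

Here we discuss the cones constructed in Appendix C.2 of the arXiv version of \citet{gerhardus2023}. In this section, paths and cycles belong to the unsplit graph, cycles are taken up to rotation, and $\w(c)$ is the set of weights that a path or cycle $c$ can carry.

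The \emph{graph of cycles} joins two distinct cycles if they share a vertex. Fix a path $\pi$ from $k$ to $i$, and let $\cT$ be the set of cycles that share a vertex with $\pi$. A cycle $c$ is an \emph{access point for} $c'\notin\cT$ if some path in the graph of cycles starts in $\cT$ and ends with $c,c'$. Call a path in the graph of cycles a \emph{chain} if all its nodes are access points and its first node is its only node in $\cT$. The family $\cM_\pi$ consists of all unions of node sets of chains, including the empty union. For $\cS\in\cM_\pi$, the set $\cl(\cS)$ consists of $\cS$, $\cT$ and all cycles for which $\cS$ contains an access point. The original tuples have
\[
a_0\in\tau+\w(\pi)+\sum_{c\in\cS}\w(c)
\]
and \emph{one} generator from $\w(c)$ for each $c\in\cl(\cS)$. This omits walks that traverse the same cycle with different weights.

\begin{example}
Take the edges $X_t\to Y_t$, $Y_{t-2}\to Y_t$ and $Y_{t-3}\to Y_t$. The vertex $X_{t-5}$ is a common ancestor of $X_{t-5}$ and $Y_t$, by the path $X_{t-5}\to Y_{t-5}\to Y_{t-3}\to Y_t$. There is a single cycle, with weights $\{2,3\}$, so there are no access points and $\cM_\pi=\{\emptyset\}$. The original equations are $5=2n'$ and $5=3n'$, and neither has a solution.
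\end{example}

\noindent The correction is small, and it changes nothing if each cycle carries a single weight.

\begin{proposition}\label{prop:original}
For each $\pi$, $\cS$ and $a_0$ as above, take \emph{all} elements of $\bigcup_{c\in\cl(\cS)}\w(c)$ as generators. Then Theorem~\ref{thm:equations} also holds with these tuples in place of $D_\tau(k,i)$.
\end{proposition}

\section{Proofs of the supplementary statements}\label{sec:proofs}

\begin{proof}[Proof of Corollary~\ref{cor:projection}]
Directed and confounding paths between vertices of $\bO$ correspond to paths of the same type in the canonical ts-DAG. The correspondence preserves the time range of a path and its observed vertices. We may therefore assume that $\cA$ is a ts-DAG.

Every edge in the projection of the segment is in the projection of $\cA$. For the converse, a directed path between vertices of $\bO$ stays in $[t-p,t]$. A confounding path between $x,y\in\bO$ with unobserved middle vertices consists of two directed paths from an unobserved vertex $z$ to $x$ and to $y$. It already lies in the segment if $z$ is not earlier than $t-p$. It also does so if $K=0$, since then all walks have weight at most $L$.

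In the remaining case, let $x'$ and $y'$ be the last vertices before time $t-p$ on the two directed paths. Each edge of $\cG$ is a path or a cycle, so all lags are at most $K+L$. Thus $x'$ and $y'$ are not earlier than $t-p-(K+L)$. They have the common ancestor $z$. By Theorem~\ref{thm:cutoff}, they have a common ancestor $z'$ that is not earlier than $t-p-(K+L)-B=t-q$. Replace the parts from $z$ to $x'$ and $y'$ by directed paths from $z'$. These lie before $t-p$ and are therefore unobserved. We now have directed paths from $z'$ to $x$ and to $y$ inside the segment, and only their last vertices are observed. Starting both at their last common vertex gives the required confounding path.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharper}]
We use a classical fact (\citealp{lambert1987}; Problem A4 of the 1993 Putnam competition): any two lists of $K$ integers from $\{1,\dots,K\}$ have non-empty sublists with equal sums. Its usual proof is as follows. Let $0=s_0<\dots<s_K$ and $0=s'_0<\dots<s'_K$ be the partial sums, where $s_K\leq s'_K$ without loss of generality. For $0\leq m\leq K$, let $f(m)$ be the least index with $s'_{f(m)}\geq s_m$. The $K+1$ differences $s'_{f(m)}-s_m$ lie in $\{0,\dots,K-1\}$, so they agree for some $m<m'$. Then $s'_{f(m')}-s'_{f(m)}=s_{m'}-s_m>0$.

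Now choose $w$ as in the proof of Theorem~\ref{thm:cutoff} and suppose that $w>K(K+L)$. Decompose walks of weights $w$ and $w+\tau$ as in Lemma~\ref{lem:shorten}. By~\eqref{eq:count}, each has at least $K$ cycles. Hence we can delete cycles of the same positive total weight from both, which contradicts the minimality of $w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:original}]
We only need to show~\eqref{eq:cones} for these tuples and $\tau=0$. Given $\pi$ and $\cS$, insert each cycle of $\cS$ once into $\pi$, following the chains in order. Each cycle meets the walk built so far, so this is possible with any choice of weights. Afterwards, every cycle of $\cl(\cS)$ meets the walk and can be inserted any number of times with any of its weights. Thus each cone lies in $\W(k,i)$.

Conversely, delete cycles from a given walk one at a time until a path $\pi$ remains. Let $\cU$ be the set of deleted cycles. Each of them meets $\pi$ or a cycle deleted later. Hence each $c\in\cU\setminus\cT$ can be reached from $\cU\cap\cT$ by a path in the graph of cycles that stays in $\cU$. Take a shortest such path. Only its first node is in $\cT$, so each node before $c$ is an access point for the next. Dropping $c$ therefore leaves a chain that ends in an access point for $c$. The union $\cS$ of these chains satisfies $\cS\in\cM_\pi$ and $\cS\subseteq\cU\subseteq\cl(\cS)$. The weight of the walk is thus a weight of $\pi$, plus one weight of each cycle in $\cS$, plus further weights of cycles in $\cl(\cS)$. So it lies in one of the cones.
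\end{proof}

\begin{thebibliography}{}

\bibitem[Aghamov et~al., 2025]{aghamov2025}
Aghamov, R., Baier, C., Ouaknine, J., and Piribauer, J. (2025).
\newblock Temporal properties of conditional independence in dynamic Bayesian networks.
\newblock arXiv:2511.10266.

\bibitem[Chistikov et~al., 2019]{chistikov2019}
Chistikov, D., Czerwi\'nski, W., Hofman, P., Pilipczuk, M., and Wehar, M. (2019).
\newblock Shortest paths in one-counter systems.
\newblock {\em Logical Methods in Computer Science}, 15(1):19.

\bibitem[Chrobak, 1986]{chrobak1986}
Chrobak, M. (1986).
\newblock Finite automata and unary languages.
\newblock {\em Theoretical Computer Science}, 47:149--158.

\bibitem[Del\'eage and Pierre, 1986]{deleage1986}
Del\'eage, J.-L. and Pierre, L. (1986).
\newblock The rational index of the Dyck language $D_1'^{*}$.
\newblock {\em Theoretical Computer Science}, 47:335--343.

\bibitem[Gawrychowski, 2011]{gawrychowski2011}
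Gawrychowski, P. (2011).
\newblock Chrobak normal form revisited, with applications.
\newblock In {\em Implementation and Application of Automata}. Springer.

\bibitem[Gerhardus, 2021]{gerhardus2021}
Gerhardus, A. (2021).
\newblock Characterization of causal ancestral graphs for time series with latent confounders.
\newblock arXiv:2112.08417.

\bibitem[Gerhardus et~al., 2023]{gerhardus2023}
Gerhardus, A., Wahl, J., Faltenbacher, S., Ninad, U., and Runge, J. (2023).
\newblock Projecting infinite time series graphs to finite marginal graphs using number theory.
\newblock arXiv:2310.05526.

\bibitem[Jahn et~al., 2025]{jahn2025}
Jahn, E., Karnik, K., and Schulman, L.~J. (2025).
\newblock Causal identification in time series models.
\newblock arXiv:2504.20172.

\bibitem[Lambert, 1987]{lambert1987}
Lambert, J.-L. (1987).
\newblock Une borne pour les g\'en\'erateurs des solutions enti\`eres positives d'une \'equation diophantienne lin\'eaire.
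\newblock {\em Comptes Rendus de l'Acad\'emie des Sciences, S\'erie I}, 305:39--40.

\bibitem[Pearl, 2009]{pearl2009}
Pearl, J. (2009).
\newblock {\em Causality: Models, Reasoning, and Inference}.
\newblock Cambridge University Press, 2nd edition.

\bibitem[Richardson et~al., 2023]{richardson2023}
Richardson, T.~S., Evans, R.~J., Robins, J.~M., and Shpitser, I. (2023).
\newblock Nested Markov properties for acyclic directed mixed graphs.
\newblock {\em The Annals of Statistics}, 51(1):334--361.

\bibitem[Sawa, 2013]{sawa2013}
Sawa, Z. (2013).
\newblock Efficient construction of semilinear representations of languages accepted by unary nondeterministic finite automata.
\newblock {\em Fundamenta Informaticae}, 123(1):97--106.

\bibitem[Thams et~al., 2022]{thams2022}
Thams, N., S{\o}ndergaard, R., Weichwald, S., and Peters, J. (2022).
\newblock Identifying causal effects using instrumental time series: Nuisance IV and correcting for the past.
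\newblock arXiv:2203.06056.

\bibitem[To, 2009]{to2009}
To, A.~W. (2009).
\newblock Unary finite automata vs.\ arithmetic progressions.
\newblock {\em Information Processing Letters}, 109(17):1010--1014.

\end{thebibliography}

\end{document}
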